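\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\php}[2]{(#1\not\hookrightarrow #2)}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Pigeonhole reductions and the optimality of Merkle trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hash function from $m$ bits to $s$ bits, whose collision resistance follows by a black-box reduction from that of a compression function from $n+c$ bits to $n$ bits, must call the latter at least $(m-s)/c$ times. Thus the Merkle--Damg{\aa}rd construction is exactly optimal, which was previously known only among linear constructions. We also prove that Merkle trees have the least possible depth among keyless constructions, and among all constructions for messages of up to nearly $n^2$ bits. The proofs treat a construction as a reduction between finite pigeonhole problems, and refute it by finding common solutions.
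\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Most proofs of security in cryptography are reductions: one shows how to turn any attack on a construction into an attack on its components. A basic case is that of hash functions. A \emph{collision} of a function is a pair of distinct points with the same image. A function that shortens its input has collisions by the pigeonhole principle, and it is called \emph{collision resistant} if they are hard to find. One usually designs such a function for short inputs only, and then extends it to long inputs by a \emph{mode of operation}.

For instance, suppose $f$ maps $2n$ bits to $n$ bits, and put
\[ H(x_1,x_2,x_3,x_4) = f\bigl(f(x_1,x_2),f(x_3,x_4)\bigr). \]
Given a collision of $H$, evaluate $H$ at both of its members. If the outer calls have different arguments, these form a collision of $f$. Otherwise one of the two inner calls supplies one. So $H$ is collision resistant whenever $f$ is, at the price of three calls made in two rounds. The general form of this argument is due to Merkle \cite{Merkle-DES,Merkle-tree} and Damg{\aa}rd \cite{Damgard}, and dates from 1989.

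Can the same guarantee be had with fewer calls? Chakraborty and Nandi \cite{CN} raised this question, and showed that the answer is no if every operation other than $f$ is linear. To our knowledge the general case has remained open, as has the corresponding question for rounds. Neither can be settled by attacking the mode with $f$ chosen at random. For random $f$ there are secure modes with fewer calls (see \cite{ABR,T5}) and secure modes with a single round (Haitner, Ishai, Omri, and Shaltiel \cite{HIOS}). Generic attacks of the kind proposed by Stam \cite{Stam} become efficient only when the compression per call is about the whole input length of $f$. (Christ, Korten, Malkin, Mazor, and Patel \cite{CKMMP} recently proved that Merkle trees are asymptotically optimal even for random $f$ in another respect, the cost of verifying a local opening.)

We settle the question about calls completely: no mode improves on Merkle and Damg{\aa}rd by even one call (Theorem \ref{thm:calls}). We also show that no mode saves even one round over a Merkle tree, provided that the mode has a short key, or the reduction uses few coins, or the message has at most $n^2/\log^3 n$ bits. Outside these three cases our result on rounds is weaker: it is sharp only up to a constant factor, and it requires an output of $n^{2-\Omega(1)}$ bits. See Theorem \ref{thm:summary}.

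Our framing in terms of pigeonhole problems comes from work of Dzhafarov and Goh \cite{DG} in computability theory. They study the problem $\php{M}{N}$ of finding a collision of a given function $M \to N$. They refute a reduction between two such problems by finding instances with no common solution whose images do have one \cite[Proposition 1.5]{DG}. They identify instances without common solutions with orthogonal partitions \cite[Lemma 2.5, Theorem 2.11]{DG}. Finally, they lift these finite statements, in which the backward map cannot see the instance, to reductions in which it can \cite[Theorem 3.4]{DG}. Our proofs have loose analogues of these three steps. Their lifting theorem concerns jumps of problems, so we shall need a different one.

Throughout, fix $n,c \geq 1$, and let $N = 2^n$, $K = 2^c$, and $M = NK$. A number stands for the set of its predecessors, so that $2^\ell$ may be read as the set of $\ell$-bit strings. The letter $f$ denotes a function $M \to N$. Logarithms are binary. Algorithms are charged for their oracle queries only.

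\begin{defn}
Let $m > s \geq 1$.
\begin{enumerate}
\item A \emph{mode} from $m$ bits to $s$ bits consists of a finite set of \emph{keys}, a randomized algorithm $G^f$ that outputs a key, and for each key $k$ a deterministic algorithm $H_k$ that computes a function $H_k^f : 2^m \to 2^s$ with oracle $f$. It is \emph{keyless} if there is only one key.
\item The mode \emph{makes $q$ calls in $d$ rounds} if each evaluation of $H_k$ asks at most $q$ queries, in $d$ batches, where each batch is determined by $k$, the input, and the answers to earlier batches.
\end{enumerate}
\end{defn}

\noindent We assume that $1 \leq d \leq q$ and that no evaluation repeats a query. When $f$ and $k$ are understood, $Q(x)$ is the set of queries asked in evaluating $H_k^f(x)$.

\begin{defn}\label{defn:reduction}
A function $A$ on keys \emph{breaks} a mode at $f$ if $A(k)$ is a collision of $H_k^f$ with probability at least $1/2$ when $k$ is generated by $G^f$. A \emph{$(T,\eps)$-reduction} for the mode is a randomized algorithm that asks at most $T$ queries to $f$ and $A$ and, whenever $A$ breaks the mode at $f$, outputs a collision of $f$ with probability at least $\eps$.
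\end{defn}

\noindent We always take $T \geq 2$ large enough to bound $q$ and the number of queries of $G$ as well. A sequence of modes, one for each $n$, \emph{preserves collision resistance} if it has reductions for which $m$, $c$, $T$, and $1/\eps$ are bounded by a polynomial in $n$.

This is the fixed-length form of a \emph{fully black-box} reduction in the sense of \cite{RTV}. The reduction may ask for many collisions, under keys that it chooses adaptively. Modes built from several compression functions of the same size, or from a keyed family of them, are covered by setting all of these equal to $f$. We record the classical upper bounds.

\begin{prop}[Merkle, Damg{\aa}rd]\label{prop:upper}
If $m > s \geq n$, there is a keyless mode with $q = \lceil (m-s)/c \rceil$ calls and a deterministic $(2q+1,1)$-reduction. If $n+c = tn$ for an integer $t$, $n$ divides $s$, and $m = t^d s$, then the calls can be made in $d$ rounds.
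\end{prop}
\begin{proof}
Pad the input to $s+qc$ bits. Then, $q$ times, replace the first $n+c$ bits by their image under $f$. If two inputs have the same output, the step at which the two strings become equal exhibits a collision of $f$. For the second claim, in each round cut the string into blocks of $tn$ bits and replace all of them at once.
\end{proof}

In these modes every collision contains a collision of $f$ among its queries. Our lower bounds come from collisions that do not.

\begin{defn}
A collision $(x,x')$ of $H_k^f$ is \emph{silent} if $f$ is injective on $Q(x) \cup Q(x')$.
\end{defn}

\noindent Given a silent collision, consider all $f'$ that agree with $f$ on $Q(x) \cup Q(x')$. These instances of $\php{M}{N}$ have no common solution, yet their images $H_k^{f'}$ have the common solution $(x,x')$. This is the obstruction of Dzhafarov and Goh. Collisions whose queries reveal too little were also used by Boneh and Boyen \cite{BB} and Pietrzak \cite{Pietrzak} to bound the output length of hash combiners, and by Hub\'a\v{c}ek \cite{Hubacek} to separate adaptive from nonadaptive collision finding.

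\section{Relationships between calls and compression}\label{sec:calls}

A single silent collision is not enough against Definition \ref{defn:reduction}. We need one for most keys, all for the same $f$, and the way they are chosen must not betray a collision of $f$. In this section we describe a safe way of choosing them, and use it to count calls.

Two functions $f : M \to N$ and $g : M \to K$ have no common collision exactly when $\pi = (f,g)$ is a bijection from $M$ to $N \times K$. Whenever we speak of $\pi$, we mean such a bijection, and $f$ and $g$ are its coordinates. A random $\pi$ is uniformly distributed.

\begin{defn}\
\begin{enumerate}
\item A \emph{program} $C$ is a deterministic algorithm with inputs in $2^m$ that asks at most $q$ queries to $\pi$. Its set of queries on input $x$ is $Q_C(x)$.
\item Given $\pi$, a \emph{$C$-pair} $(x,x')$ is drawn by choosing $x$ uniformly, and then choosing $x'$ uniformly subject to $C^\pi(x') = C^\pi(x)$.
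\item $C$ \emph{refines} $H_k$ if, for all $\pi$ and $x$, we have $Q_C(x) = Q(x)$ and $C^\pi(x)$ is a tuple with first coordinate $H_k^f(x)$.
\end{enumerate}
\end{defn}

\noindent Pairs of this kind were introduced by Simon \cite{Simon}. Note that each of $x$ and $x'$ is uniformly distributed, and that they may be equal. The next theorem reduces our lower bounds to counting. It is proved in Section \ref{sec:lifting}.

\begin{thm}\label{thm:lifting}
Fix a mode, a number $0 < \eta \leq 1$, and for each key $k$ a distribution $\mathcal{C}_k$ on programs refining $H_k$. Call $(\pi,k)$ \emph{good} if, for $C$ drawn from $\mathcal{C}_k$, a $C$-pair is a silent collision with probability at least $\eta$. Suppose that $(\pi,k)$ is good with probability at least $9/10$ when $\pi$ is random and $k$ is generated by $G^f$. Then every $(T,\eps)$-reduction for the mode satisfies
\[ \eps \leq 2\,(36T^2/\eta)^4\, N^{-1/5}. \]
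\end{thm}

Given $\pi$ and a run of $G^f$ with output $k$, call an input $x$ \emph{clean} if $f$ is injective on the union of $Q(x)$ and the queries of $G$.

\begin{lem}\label{lem:clean}
Suppose $800T^2 \leq N$. With probability at least $19/20$ over $\pi$ and the coins of $G$, at least $19/20$ of all inputs are clean.
\end{lem}
\begin{proof}
Fix $x$. If $i < 2T$ points have been queried and contain no collision, a new query creates one with probability $i(K-1)/(M-i) \leq i/N$. So $x$ fails to be clean with probability at most $2T^2/N \leq 1/400$. Apply Markov's inequality.
\end{proof}

\begin{thm}\label{thm:calls}
If a mode makes $q < (m-s)/c$ calls, then every $(T,\eps)$-reduction for it satisfies $\eps \leq 2^{35}\,T^8\, 2^{-n/5}$.
\end{thm}
\begin{proof}
We may assume $800T^2 \leq N$, since otherwise the bound exceeds $1$. For $\phi : N \to K$, let
\[ S_\phi = \{u \in M : g(u) = \phi(f(u))\}. \]
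Since $f$ and $g$ have no common collision, $f$ is injective on $S_\phi$. Choose $K^q$ functions $\phi_1,\phi_2,\ldots$ uniformly and independently. Let $j(x)$ be the least $j$ with $Q(x) \subseteq S_{\phi_j}$, or $0$ if there is none. This number can be computed from the values of $\pi$ on $Q(x)$, so $C^\pi(x) = (H_k^f(x),j(x))$ refines $H_k$. Let $\mathcal{C}_k$ be its distribution.

A $C$-pair with $j(x) \neq 0$ and $x' \neq x$ is a silent collision, because $Q(x)$ and $Q(x')$ lie in the same $S_\phi$. If $x$ is clean, then $Q(x) \subseteq S_{\phi_j}$ with probability $K^{-|Q(x)|} \geq K^{-q}$, independently for each $j$. So when the conclusion of Lemma \ref{lem:clean} holds,
\[ \Pr[j(x) \neq 0] \geq \tfrac{19}{20}(1-1/e) > \tfrac{3}{5}. \]
On the other hand, each nonempty fiber of $C^\pi$ contributes exactly $2^{-m}$ to the probability that $x' = x$. As $s+qc \leq m-1$,
\[ \Pr[j(x) \neq 0 \text{ and } x' = x] \leq 2^s K^q\, 2^{-m} \leq \tfrac12. \]
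Thus Theorem \ref{thm:lifting} applies with $\eta = 1/10$, and $2 \cdot 360^4 < 2^{35}$.
\end{proof}

\noindent When $m$, $s$, and $c$ are multiples of $n$, this gives the bound of \cite{CN} without the hypothesis of linearity.

\section{Rounds a.k.a.\ depth}\label{sec:rounds}

Each round of a Merkle tree divides the length of the message by $(n+c)/n$. We now show that one cannot do much better, even with a large polynomial number of calls. The refinement in Theorem \ref{thm:calls} spends $c$ bits on every call, which is now too much. Instead we spend them only on queries whose answers are predictable. Roughly, $b$ bits of information can predict only $b/n$ of the answers in a round. Recording the corresponding queries raises $b$ to $b(n+c)/n$, and we then pass to the preceding round.

\subsection{When keys or coins are few}

In this case we can build $f$ around the collisions that we need. The next lemma does so by fixing likely queries and likely answers. These two steps are familiar from \cite{IR,BM} and \cite{Unruh}, respectively. The main point here is the weighting of the rounds. We write $\Ent$ for Shannon entropy.

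\begin{lem}\label{lem:plant}
Consider a mode with $q$ calls in $d$ rounds. Let $\lambda = 5\log q + 8$, and suppose that $\lambda < n$ and
\begin{equation}\label{eq:few}
m \geq (s+3)\,\theta^d, \qquad \text{where } \theta = \frac{n+c}{n-\lambda}.
\end{equation}
Let $k$ be a key and $\sigma_0$ an injective partial function from $M$ to $N$. Put $P = |\sigma_0| + 17mq^2$, and suppose $32mq^2P \leq N$. Then there are an injective $\sigma^* \supseteq \sigma_0$ with $|\sigma^*| \leq |\sigma_0|+2q$ and a pair $(x,x')$ that is a collision of $H_k^f$ for every $f \supseteq \sigma^*$.
\end{lem}
\begin{proof}
An \emph{execution} is a sequence $\omega = (\omega_0,\ldots,\omega_d)$, where $\omega_0$ is an input and $\omega_j$ is a list of answers to the batch that $H_k$ asks after $\omega_{<j}$. Its queries and answers form a partial function $\tau_\omega$. A \emph{state} is a pair $(\sigma,\mu)$, where $\sigma \supseteq \sigma_0$ and $\mu$ is a distribution on executions, such that all $\omega$ in the support of $\mu$ have the same output and make $\sigma \cup \tau_\omega$ an injective function. Queries outside $\dom\sigma$, and the answers to them, are called \emph{fresh}. Let $a_j$ be the expected number of fresh queries in round $j$. With $\delta = 1/(16q^2)$, define
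\[ J(\sigma,\mu) = \Ent(\omega_0) + \sum_{j=1}^d \theta^j \Bigl( \Ent(\omega_j \mid \omega_{<j}) - \bigl(n+\tfrac1q\bigr)a_j \Bigr) - \delta\,|\sigma \setminus \sigma_0|. \]
Each term of the sum is at most $0$, since only fresh answers carry entropy.

We first find a state with $J \geq 1$. Choose the input uniformly, answer by $\sigma_0$ where it is defined, and choose all other answers uniformly. Then $\sigma_0 \cup \tau_\omega$ is injective except with probability $q(|\sigma_0|+q)/N \leq 1/2$. So for some $z$, with probability at least $2^{-s-1}$ it is injective and the output is $z$. Conditioning on this event gives a state $(\sigma_0,\mu_0)$ with $\Ent(\omega) \geq m + n\sum_j a_j - (s+1)$. By the chain rule, the nonnegative numbers $m - \Ent(\omega_0)$ and $na_j - \Ent(\omega_j \mid \omega_{<j})$ have sum at most $s+1$. Since $\sum_j a_j \leq q$, we get $J(\sigma_0,\mu_0) \geq m - (s+2)\theta^d \geq 1$.

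By compactness, fix a state $(\sigma,\mu)$ that maximizes $J$. From $1 \leq J \leq m - \delta|\sigma\setminus\sigma_0|$ we get $|\sigma|+q \leq P$. We shall show that under $\mu$ no input, fresh answer, or fresh query is likely.

For inputs, write $J = \Ent(\omega_0) + \sum_x \Pr[\omega_0 = x]\,J_x$, where $J_x \leq 0$ depends only on $\sigma$ and the distribution of $\omega$ given $\omega_0 = x$. With these held fixed, the only maximizing distribution of $\omega_0$ is proportional to $2^{J_x}$, and the maximum is $\log \sum_x 2^{J_x}$. Hence $\Pr[\omega_0 = x] = 2^{J_x - J} \leq 1/2$.

For the other two we split the state. Let $V$ be a random variable, jointly distributed with $\omega$. Suppose that for each of its values $v$ we have $\sigma_v \supseteq \sigma$ such that $(\sigma_v, \mu(\,\cdot \mid V = v))$ is a state. Let $\iota_j$ be the mutual information of $V$ and $\omega_j$ given $\omega_{<j}$. Let $p_j$ be the expected number of queries of round $j$ in $\dom\sigma_V \setminus \dom\sigma$, with $p_0 = 0$. The average of $J$ over the new states is at most $J(\sigma,\mu)$, which says that
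\begin{equation}\label{eq:split}
\sum_{j=0}^d \theta^j \Bigl( \bigl(n+\tfrac1q\bigr)p_j - \iota_j \Bigr) \leq \delta\, \E|\sigma_V \setminus \sigma|.
\end{equation}

Fix $y \in N$ and a round $j$. Suppose towards a contradiction that $y$ is a fresh answer in round $j$ with probability $p \geq 1/(4q^2)$. Let $V$ be the fresh query of round $j$ with answer $y$, or $\bot$ if there is none. Put $\sigma_u = \sigma \cup \{(u,y)\}$ and $\sigma_\bot = \sigma$. Then $p_j = p$, all other $p_i$ vanish, and $\iota_i = 0$ for $i > j$. The binary entropy of $p$ is at most $p\ell$, where $\ell = \log(e/p) \leq 2\log q + 7/2$. Since $\omega_{<j}$ determines the queries of round $j$,
\[ \sum_{i<j} \iota_i \leq \Ent(V) \leq p(\ell+n+c) \qquad\text{and}\qquad \iota_j \leq \Ent(V \mid \omega_{<j}) \leq p(\ell + \log q). \]
As $n+c = \theta(n-\lambda)$ and $\lambda - \ell - \log q \geq \ell+1$, the left side of \eqref{eq:split} is at least
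\[ \theta^{j-1} p\,\bigl(\theta(\lambda - \ell - \log q) - \ell\bigr) \geq p. \]
The right side is $\delta p$, a contradiction. Summing over the $d \leq q$ rounds, we see that $y$ is a fresh answer with probability at most $1/(4q)$.

Next, fix $u \notin \dom\sigma$. Let $V = \tau_\omega(u)$ if $u$ is queried. Otherwise, let $V$ be uniform among the elements of $N$ outside the range of $\sigma \cup \tau_\omega$. Put $\sigma_y = \sigma \cup \{(u,y)\}$, so that $p_j$ is the probability that $u$ is queried in round $j$. For $-1 \leq j \leq d$, let
\[ \Delta_j = n\Bigl(1 - \sum_{i \leq j} p_i\Bigr) - \Ent(V \mid \omega_{\leq j}). \]
Then $\Delta_j \geq 0$, because $V$ is known once $u$ has been queried. Also $\Delta_d \leq \log\frac{N}{N-P} \leq 2P/N$, and $np_j - \iota_j = \Delta_{j-1} - \Delta_j$. The weights $\theta^j$ increase and $\theta^d \leq m$, so summation by parts gives
\[ \sum_{j=0}^d \theta^j (np_j - \iota_j) \geq -\theta^d \Delta_d \geq -2mP/N \geq -\delta. \]
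By \eqref{eq:split}, $u$ is queried with probability $\sum_j p_j \leq 2q\delta = 1/(8q)$.

Finally, draw $\omega$ and $\omega'$ independently from $\mu$. They share their input, a fresh answer, or a fresh query with probability at most $1/2+1/4+1/8 < 1$. Fix $\omega,\omega'$ that share none of these. Then $\sigma \cup \tau_\omega \cup \tau_{\omega'}$ is an injective function, and we may take $\sigma^* = \sigma_0 \cup \tau_\omega \cup \tau_{\omega'}$ and $(x,x') = (\omega_0,\omega_0')$.
\end{proof}

\begin{thm}\label{thm:few}
Consider a mode with $q$ calls in $d$ rounds that satisfies \eqref{eq:few} with $\lambda = 5\log q+8 < n$, and a $(T,\eps)$-reduction for it. Suppose that there are at most $2^{n/2}$ different algorithms $H_k$, or that the reduction tosses at most $n/2$ coins. Then $\eps \leq 2^{10} m^2 T^4\, 2^{-n/2}$.
\end{thm}
\begin{proof}
We may assume $2^{10}m^2T^4 \leq \sqrt N$. Then Lemma \ref{lem:plant} applies to every injective $\sigma_0$ of size at most $3T^2\sqrt N$.

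In the first case, apply the lemma to each algorithm $H_k$ in turn. This gives an injective $\sigma$ of size at most $2T\sqrt N$, and a single function $A$ that breaks the mode at every $f \supseteq \sigma$. Choose such an $f$ uniformly, and let the reduction query the two points that it outputs. It asks at most $2T$ queries outside $\dom\sigma$. Each new one repeats a value of $\sigma$ or an earlier answer with probability at most $4T/\sqrt N$. So $\eps \leq 8T^2/\sqrt N$.

In the second case, run the reduction on each sequence of coins in turn, building one injective $\sigma$ and one partial function $A$ along the way. Answer a new query to $f$ by an unused value, and treat the two output points as queries. Answer a new query to $A$ by Lemma \ref{lem:plant}. Each run adds at most $2qT+2 \leq 3T^2$ points to $\sigma$. At the end, extend $\sigma$ to any $f$, and let $A(k)$ be any collision of $H_k^f$ for the remaining keys. Then $A$ breaks the mode at $f$, but every run fails.
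\end{proof}

\subsection{When keys and coins are unrestricted}

Now there may be too many keys to treat one at a time, so we return to Theorem \ref{thm:lifting}. Our refinement guesses which queries to record. The cost of guessing appears in the larger value of $\lambda$.

\begin{thm}\label{thm:many}
Consider a mode with $d$ rounds and a $(T,\eps)$-reduction for it. Let $r = \lceil m/c \rceil$ and $\lambda = (6r+24)\log T$. If $\lambda < n$ and
\[ m \geq (s+\lambda)\,\theta^d, \qquad \text{where } \theta = \frac{n+c}{n-\lambda}, \]
then $\eps \leq 2^{4\lambda - n/5}$.
\end{thm}

The proof uses a lemma that will also drive the proof of Theorem \ref{thm:lifting}. A \emph{sampling algorithm} is a randomized algorithm with two kinds of steps. It may ask a \emph{direct query} to $\pi$. Or it may make a \emph{draw}: it names a program $C$, and receives a newly drawn $C$-pair $(x,x')$ together with the values of $\pi$ on $Q_C(x) \cup Q_C(x')$. A point is \emph{touched} if it is queried directly or lies in one of these sets.

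\begin{lem}\label{lem:switch}
Let $B \geq b \geq 1$. Suppose that in every run a sampling algorithm touches at most $B$ points, of which at most $b$ lie in the sets $Q_C(x')$, and then outputs a point $u$. For random $\pi$, the probability that $u$ is untouched and $f(u) = f(w)$ for some touched $w$ is at most $10bB/N$.
\end{lem}

\noindent This is also proved in Section \ref{sec:lifting}.

\begin{proof}[Proof of Theorem \ref{thm:many}]
We may again assume $800T^2 \leq N$. Let $\Lambda = 2^\lambda = T^{6r+24}$. A \emph{slot in round $j$} is a pair $i = (j,h)$ with $1 \leq h \leq q$. Given $\pi$ and $k$, let $u_i(x)$ be the $h$th query of round $j$ on input $x$, or a blank if there is none. There are at most $T^2$ slots. Below, $I$ ranges over the sequences of at most $r$ slots, of which there are at most $S = T^{2r+1}$.

Let $C_I$ be the refinement of $H_k$ that outputs $H_k^f(x)$ and $u_i(x)$ for all $i$ in $I$, and let $F_I(x)$ be its fiber through $x$. Let $D_{I,j}$ be the program that runs the first $j-1$ rounds of $H_k$ and outputs $u_i(x)$ for those $i$ in $I$ that lie in rounds $\leq j$. Let $E_{I,j}(x)$ be its fiber through $x$. Thus $F_I(x) \subseteq E_{I,j}(x)$. Writing $Ii$ for $I$ followed by the slot $i$, put
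\[ \alpha = \frac{|F_{Ii}(x)|}{|F_I(x)|} \qquad\text{and}\qquad \beta_j = \frac{|E_{Ii,j}(x)|}{|E_{I,j}(x)|}. \]
These numbers depend on $x$, $I$, and $i$. Call a slot $i$ in round $j$ \emph{useful} for $x$ and $I$ if
\[ \alpha \geq \frac{1}{K\Lambda} \qquad\text{and}\qquad \alpha \geq \frac{N}{\Lambda}\,\beta_j. \]
Say that $x$ is \emph{settled at $I$} if no slot is useful for $x$ and $I$.

\emph{Claim 1. For all $\pi$ and $k$, at least half of all inputs $x$ are settled at some $I$ with $|F_I(x)| \geq \Lambda/4$.}

Think of $I$ as built one slot at a time. Let $W_{I,j}(x)$ be the product of $\beta_j/\alpha$ over those steps whose slot lies in a round $< j$. Consider one such step, from $I'$ to $I'i$. On a fiber $F$ of $C_{I'}$, the earlier factors and the set $E = E_{I',j}(x)$ are constant. The mean of the new factor on $F$ is the sum of $\Pr[u_i = v \mid E]$ over the values $v$ that $u_i$ takes on $F$, which is at most $1$. Hence $W_{I,j}$ has mean at most $1$. By Markov's inequality, all but a quarter of the inputs have $W_{I,j}(x) \leq 4ST \leq \Lambda/4$ for all $I$ and $j$. Also, all but a quarter have $|F_\emptyset(x)| \geq 2^{m-s-2}$.

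Fix $x$ with both properties. Starting from $I = \emptyset$, append useful slots until there are none or $|I| = r$. Say $r_j$ of them lie in round $j$, and let
\[ b_j = s + \lambda + (c+\lambda)\sum_{l>j} r_l. \]
The ratio $|F_I(x)|/|E_{I,j}(x)|$ is at least $2^{-s-2}$ at the start, and each step multiplies it by $\alpha/\beta_j$. This factor is at least $2^{n-\lambda}$ for a slot in round $j$. It is at least $2^{-c-\lambda}$ for a slot in a later round, as then $\beta_j = 1$. The factors for slots in earlier rounds have product at least $4/\Lambda$. Since the ratio never exceeds $1$, we get $(n-\lambda)r_j \leq b_j$. Thus $b_{j-1} = b_j + (c+\lambda)r_j \leq \theta b_j$, and so
\[ s+\lambda+(c+\lambda)|I| = b_0 \leq (s+\lambda)\theta^d \leq m. \]
It follows that $|I| < r$, so $x$ is settled at $I$. Moreover $|F_I(x)| \geq 2^{m-s-2-(c+\lambda)|I|} \geq \Lambda/4$. This proves the claim.

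\emph{Claim 2. Fix $I$. Choose a random $\pi$, generate $k$, and draw a $C_I$-pair $(x,x')$. The probability that $x$ and $x'$ are clean and settled at $I$, but $f$ is not injective on $Q(x) \cup Q(x')$, is at most $41T^6/\Lambda$.}

In this event there are slots $i$ and $i'$ such that $u_i(x)$ and $u_{i'}(x')$ form a collision of $f$. It suffices to bound the probability by $41T^2/\Lambda$ for each choice of $i$ and $i'$. Say $i'$ lies in round $j$. Condition on $\pi$, the run of $G$, and a clean $x$. Let $\alpha(v)$ and $\beta(v)$ be the fractions of $F_I(x)$ and $E_{I,j}(x)$ on which $u_{i'} = v$. These sets are also $F_I(x')$ and $E_{I,j}(x')$. So if $x'$ is settled at $I$, then $v = u_{i'}(x')$ satisfies $\alpha(v) < 1/(K\Lambda) + (N/\Lambda)\beta(v)$. Fewer than $K$ points $v$ collide with $u_i(x)$. Summing over them, we find that the conditional probability is at most
\[ \frac{1}{\Lambda} + \frac{N}{\Lambda}\sum_v \beta(v). \]

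Now consider the following sampling algorithm. It generates $k$, draws a $D_{I,j}$-pair $(x,x'')$, evaluates $H_k^f(x)$ by direct queries, and outputs $v = u_{i'}(x'')$ (or any point, if this is blank). The mean of $\sum_v \beta(v)$, counted as $0$ when $x$ is not clean, is at most the probability that $x$ is clean and the output $v$ collides with $u_i(x)$. In that case $v$ is untouched. Indeed, it is neither a query of $G$ nor in $Q(x)$, because $x$ is clean. And it is not asked in the first $j-1$ rounds on $x''$, because queries are not repeated. By Lemma \ref{lem:switch} with $b = T$ and $B = 4T$, this probability is at most $40T^2/N$. The claim follows.

We can now finish the proof. By Claim 2 and Markov's inequality, with probability at least $19/20$ over $\pi$ and the run of $G$, the event in Claim 2 has conditional probability at most $820ST^6/\Lambda$ for every $I$. With probability at least $9/10$, the conclusion of Lemma \ref{lem:clean} holds as well. Suppose both hold.

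Let $X_I$ be the set of clean inputs $x$ that are settled at $I$ and have $|F_I(x)| \geq \Lambda/4$. By Claim 1, some $X_I$ has density at least $1/(3S)$. By convexity, both members of a $C_I$-pair lie in $X_I$ with probability at least $1/(9S^2)$. The probability that $x' = x \in X_I$ is at most $4/\Lambda$. As $\Lambda \geq 2^{15}S^3T^6$, the pair is a silent collision with probability at least
\[ \frac{1}{9S^2} - \frac{4 + 820ST^6}{\Lambda} \geq \frac{1}{18S^2}. \]
Let $\mathcal{C}_k$ be the distribution of $C_I$ for uniformly chosen $I$. Then Theorem \ref{thm:lifting} applies with $\eta = 1/(18S^3)$, and $2(36T^2/\eta)^4 = 2(648\,T^{6r+5})^4 \leq \Lambda^4$.
\end{proof}

The next theorem collects the consequences for modes that preserve collision resistance.

\begin{thm}\label{thm:summary}
Let $m > s \geq n$ and $c$ be polynomially bounded in $n$. Among modes that preserve collision resistance, the following hold for all large $n$.
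\begin{enumerate}
\item The least number of calls is exactly $\lceil (m-s)/c \rceil$.
\end{enumerate}
Suppose further that $n+c = tn$ for a constant integer $t$, that $n$ divides $s$, and that $m = t^D s$ for an integer $D$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Among modes with at most $2^{n/2}$ keys, or with a reduction that tosses at most $n/2$ coins, the least number of rounds is exactly $D$.
\item If $m \leq n^2/\log^3 n$, the least number of rounds is exactly $D$.
\item If $s \leq n^{2-\gamma}$ for a constant $\gamma > 0$, the least number of rounds is $\Theta(D)$.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds are Proposition \ref{prop:upper}, and the lower bound in (1) is Theorem \ref{thm:calls}. For (2) and (3), suppose $d \leq D-1$, and note that $D = O(\log n)$. In case (2) use Theorem \ref{thm:few}, where $\lambda = O(\log n)$. In case (3) use Theorem \ref{thm:many}, where $\lambda = O(n/\log^2 n)$. Either way $(s+\lambda)\theta^d \leq (1+o(1))\,m/t \leq m$, so $\eps$ is exponentially small.

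For (4), let $D' \leq D$ be largest with $t^{D'}s \leq n^2/\log^3 n$. Then $D' = \Omega(D)$. Restrict the mode to inputs of $t^{D'}s$ bits, padded with zeros. The reduction still works, so (3) gives $d \geq D'$.
\end{proof}

\noindent In particular, when $c = s = n$, hashing $n^{1+\Omega(1)}$ bits takes $\Omega(\log n)$ rounds. So the one-round hashing that \cite{HIOS} obtain from a random function cannot be based on collision resistance alone by a black-box proof. We do not know whether (3) holds without the bound on $m$.

\section{Lifting silent collisions}\label{sec:lifting}

It remains to prove Lemma \ref{lem:switch} and Theorem \ref{thm:lifting}. The difficulty is that a $C$-pair depends on the whole of $\pi$, so that $\pi$ need not be uniform on the untouched points. We deal with this by a counting argument in the tradition of Gennaro and Trevisan \cite{GT}.

\begin{proof}[Proof of Lemma \ref{lem:switch}]
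We may assume $B \leq M/2$. Implement each draw by choosing $x$ and a linear order on $2^m$ uniformly, and taking $x'$ to be the first element in the fiber of $x$. Fix all these choices and the coins of the algorithm. The run then depends only on $\pi$. Call $\pi$ \emph{bad} if the event in the lemma occurs.

For a bijection $\rho : M \to N \times K$ and $Z \subseteq M$, define the \emph{$Z$-run on $\rho$} by the following change. In each draw, $x'$ is the first element in the fiber of $x$ whose queries avoid $Z$, or $x$ itself if there is none. This is a possible run of the algorithm, so it obeys the bounds $b$ and $B$. Let $U(\rho,Z)$ be the union of its sets $Q_C(x')$.

Let $\pi$ be bad with output $u$, and let $v$ be any untouched point, possibly $u$. Obtain $\rho$ from $\pi$ by exchanging the values at $u$ and $v$. We claim that for each $Z \subseteq \{u,v\}$, one of the following holds:
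\begin{itemize}
\item[(a)] the $Z$-run on $\rho$ coincides with the run on $\pi$;
\item[(b)] $U(\rho,Z)$ contains a point of $\{u,v\} \setminus Z$.
\end{itemize}
Indeed, consider the first step at which the two runs receive different answers. Since $\rho$ agrees with $\pi$ on all points touched in the run on $\pi$, this step is a draw. For the same reason, the pair $(x,x')$ drawn under $\pi$ has the same computations under $\rho$, and these avoid $Z$. So the $Z$-run must choose some $x''$ that precedes $x'$. The queries of $x''$ under $\rho$ avoid $Z$. They cannot avoid $\{u,v\}$, or else $x''$ would lie in the fiber of $x$ under $\pi$ too. This gives (b).

Now fix $\rho$, and count the pairs $(u,v)$ with which it can arise. In case (a), $u$ is the output of the $Z$-run on $\rho$, and $\rho(v)$ has the same first coordinate as $\rho(w)$ for some $w$ touched in that run. Given $Z$, this leaves one choice for $u$ and at most $BK$ for $v$.

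First take $Z = \emptyset$. Case (a) accounts for at most $BK$ pairs. In case (b), either $u$ or $v$ is among the at most $b$ points of $U(\rho,\emptyset)$. If it is $u$, the claim for $Z = \{u\}$ leaves at most $BK+b$ choices for $v$. If it is $v$, the claim for $Z = \{v\}$ leaves at most $1+b$ choices for $u$. The total is at most
\[ BK + b(BK+b) + b(1+b) \leq 5bBK. \]
Each bad $\pi$ yields at least $M/2$ triples $(\rho,u,v)$, and each triple determines $\pi$. So the fraction of bad $\pi$ is at most $10bBK/M = 10bB/N$.
\end{proof}

Of course, a draw may itself contain a collision of $f$. Following Pietrzak \cite{Pietrzak}, we withhold such answers. A \emph{guarded draw} is answered as usual if $f$ is injective on $Q_C(x) \cup Q_C(x')$. Otherwise it is \emph{refused}, and the algorithm learns only this fact. The use of the uniformity of $x'$ in the next proof goes back to Simon \cite{Simon}; see also \cite{HHRS}.

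\begin{lem}\label{lem:guard}
For random $\pi$, an algorithm that makes at most $R \geq 1$ direct queries and guarded draws in total outputs a collision of $f$ with probability at most $(9Rq)^4 N^{-1/5}$.
\end{lem}
\begin{proof}
Let $L = \lceil N^{2/5} \rceil$. Call a point \emph{visible} once it has been queried directly or returned in a draw that was not refused. Modify the algorithm in three ways. Before each draw, it evaluates the program $C$ at $L$ independent uniform inputs, using direct queries. At the end, it queries the two points of its output. And it \emph{stops} as soon as the visible points contain a collision of $f$. It suffices to bound the probability that it stops.

We regard this as a sampling algorithm that ignores the contents of refused draws. The points in those draws are touched, but need not be visible. The bounds of Lemma \ref{lem:switch} hold with $b = Rq$ and $B = 6LRq$.

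Suppose first that the algorithm stops at a direct query $u$. Then $u$ was not visible, and it collides with a visible point. For each of the at most $B$ direct queries, apply Lemma \ref{lem:switch} to the algorithm that outputs this query instead of asking it. This shows that the probability of stopping at a previously untouched $u$ is at most $10bB^2/N$.

Otherwise $u \in Q_C(x) \cup Q_C(x')$ for an earlier refused draw, say the $i$th. For $v \in M$, let $w(v)$ be the fraction of inputs on which the program of that draw queries $v$. Thus $\sum_v w(v) \leq q$. Let $w^*$ be the largest $w(v)$ among points missed by the $L$ evaluations before the draw, or $0$ if there are none. Given $\pi$ and the program,
\[ \E[(w^*)^2] \leq \sum_v w(v)^2(1-w(v))^L \leq \sum_v w(v)/L \leq q/L. \]
Condition on $\pi$ and on all random choices except those of the $i$th draw. There is then only one way for the run to continue after a refusal of this draw, and hence at most one candidate for $u$. This candidate was not visible at the draw, so $w(u) \leq w^*$. Since $x$ and $x'$ are each uniform, it lies in $Q_C(x) \cup Q_C(x')$ with probability at most $2w^*$. Summing over $i$, we conclude that the algorithm stops at a direct query with probability at most
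\[ \zeta = 10bB^2/N + 2R\sqrt{q/L} \leq 1442\,(Rq)^3 N^{-1/5}. \]

Now suppose it stops at the $i$th draw. This draw was not refused, so it contains no collision by itself. Hence adding just one of $Q_C(x)$ and $Q_C(x')$ to the visible points already creates a collision. Consider the variant of the algorithm that replaces the $i$th draw by a direct evaluation of $C$ at one uniform input, and then halts. Given $\pi$ and the past, each of $x$ and $x'$ is uniform. So the probability of stopping at the $i$th draw is at most twice the probability that the variant stops at a direct query. The bound $\zeta$ holds for the variant by the same argument. Altogether, the algorithm stops with probability at most $(2R+1)\zeta \leq (9Rq)^4N^{-1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Choose a random $\pi$, and define $A(k)$ independently for each key $k$ as follows. Choose $\lceil 3/\eta \rceil$ programs independently from $\mathcal{C}_k$, and make a guarded draw for each. Let $A(k)$ be the first pair returned with $x \neq x'$, or $\bot$ if there is none. If $(\pi,k)$ is good, then $A(k)$ is a collision of $H_k^f$ with probability at least $1-e^{-3}$. So for $k$ generated by $G^f$, it is a collision with probability at least $\frac{9}{10}(1-e^{-3}) > \frac34$. It follows that $A$ breaks the mode at $f$ with probability at least $1/2$ over $\pi$ and $A$. The reduction therefore finds a collision of $f$ with probability at least $\eps/2$.

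We can simulate the reduction by making the draws for $A(k)$ when $k$ is first asked, and remembering the result. This takes at most $4T/\eta$ direct queries and guarded draws. As $q \leq T$, Lemma \ref{lem:guard} gives $\eps/2 \leq (36T^2/\eta)^4N^{-1/5}$.
\end{proof}

\section{Additional results}\label{sec:additional}

We first restate Theorem \ref{thm:calls} for total search problems. A \emph{decision tree reduction} from $\php{M}{N}$ to $\php{2^m}{2^s}$ has a \emph{forward} tree for each point of $2^m$, which computes the new instance at that point by querying $f$. It also has a \emph{backward} tree for each pair of points, which must find a collision of $f$ whenever that pair solves the new instance (see, e.g., \cite{Hubacek}).

\begin{cor}
Let $n$ be large and $m > s$. In any decision tree reduction from $\php{2^{n+c}}{2^n}$ to $\php{2^m}{2^s}$ whose trees have depth at most $2^{n/50}$, some forward tree has depth at least $(m-s)/c$. In particular, among such reductions from $\php{2N}{N}$ to $\php{N^2}{N}$, the least forward depth is exactly $\log N$.
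\end{cor}
\begin{proof}
The forward trees form a keyless mode, and the backward trees give a $(T,1)$-reduction with $T \leq 2^{n/50}+1$. Some forward tree asks a query, since otherwise a single backward tree would find a collision of every $f$. For large $n$ we have $2^{35}T^8 2^{-n/5} < 1$, so Theorem \ref{thm:calls} gives the lower bound. The upper bound is Proposition \ref{prop:upper}.
\end{proof}

Unlike the bound on calls, the bound on rounds in Theorem \ref{thm:few} has an error term $\lambda$ of order $\log q$. This cannot be avoided, as the familiar device of sorting digests shows. By the next proposition, with $q$ close to $n$, the theorem would be false for $\lambda = \frac12\log q - 4$.

\begin{prop}
Let $c = n$ and $q = 2^\ell$, where $8 \leq \ell \leq n$. There is a keyless mode with $q$ calls in one round and a deterministic $(2q+1,1)$-reduction, such that
\[ m \geq (s+3)\,\frac{2n}{n - (\ell/2-4)}. \]
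\end{prop}
\begin{proof}
The input consists of $q$ blocks $x_i$ of $2n-\ell$ bits each, indexed by $\ell$-bit strings $i$. The output is the multiset of the values $f(i,x_i)$. There are $\binom{N+q-1}{q} \leq (2eN/q)^q$ multisets, so we may take $s = q(n-\ell+3)$. Given a collision $(x,x')$, choose $i$ with $x_i \neq x_i'$. Then $f(i,x_i) = f(j,x_j')$ for some $j$, and this is a collision of $f$. Finally, $m = q(2n-\ell)$ and $s+3 \leq q(n-\ell+4)$, while
\[ (2n-\ell)(n-\ell/2+4) = 2n(n-\ell+4) + \ell(\ell/2-4) \geq 2n(n-\ell+4). \qedhere \]
\end{proof}

\end{document}
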